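\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}

\title{Stability and the error term in the edge-statistics theorem for hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $r$, let $k$ be large and let $0<\ell\le\frac12\binom kr$. Jain, Kwan, Mubayi and Tran proved that in a large $r$-uniform hypergraph, at most a $1/e+o(1)$ fraction of the $k$-vertex subsets span exactly $\ell$ edges. We prove their conjecture that $1/e$ can be replaced by a smaller constant unless $\ell=\binom{k-s}{r-s}$ for some $s$. For these remaining values we reduce the error term to $O(1/k)$, which is the optimal order.

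For graphs we show that the best smaller constant is $2/e^2$, as conjectured by Grebennikov and Kwan and, for inducibility, by Ueltzen. We also show that the best constant tends to $1/e$ as $r\to\infty$.
\end{abstract}

\section{Introduction}

How many of the $k$-vertex subsets of a large $r$-uniform hypergraph (or \emph{$r$-graph}) can span the same number of edges? Let $N_r(n,k,\ell)$ be the largest number of $k$-vertex subsets spanning exactly $\ell$ edges in an $n$-vertex $r$-graph, and let
\[
\ind_r(k,\ell)=\lim_{n\to\infty}\frac{N_r(n,k,\ell)}{\binom nk}.
\]
Counting instead the subsets that induce a copy of a given $k$-vertex $r$-graph $H$, one obtains the \emph{inducibility} $\ind(H)$ of Pippenger and Golumbic~\cite{PG75}. Both quantities are unchanged by complementation, and $\ind_r(k,0)=1$, so we restrict attention to $0<\ell\le\frac12\binom kr$.

In this range, the \emph{edge-statistics conjecture} of Alon, Hefetz, Krivelevich and Tyomkyn~\cite{AHKT20} asserts that
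\begin{equation}\label{eq:JKMT}
\ind_r(k,\ell)\le 1/e+o(1)
\end{equation}
when $r$ is fixed and $k\to\infty$. The graph case was settled by Kwan, Sudakov and Tran~\cite{KST19}, Fox and Sauermann~\cite{FS20}, and Martinsson, Mousset, Noever and Truji\'c~\cite{MMNT19}. The general case is the main theorem of Jain, Kwan, Mubayi and Tran~\cite{JKMT25}.

For $1\le s\le r$, an \emph{$s$-star} is an $r$-graph whose edges are all the $r$-sets containing a fixed set of $s$ vertices. On $k$ vertices it has $\binom{k-s}{r-s}$ edges, and \eqref{eq:JKMT} is tight for these values of $\ell$ (see~\cite{FS20}). Jain, Kwan, Mubayi and Tran conjectured that for every other $\ell$ the constant $1/e$ can be lowered. Grebennikov and Kwan~\cite{GK25} confirmed this for $r=2$, extending a theorem of Ueltzen~\cite{Uel} on inducibility. For general $r$ they showed that $\ind_r(k,\ell)$ is small unless $\ell$ is a combination of the numbers $\binom{k-s}{r-s}$ with bounded integer coefficients, which leaves open values such as $\ell=2$.

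Our main theorem proves the conjecture in every uniformity. It also determines the order of the error term in \eqref{eq:JKMT}.

\begin{theorem}\label{thm:main}
For every $r\ge2$ there is $\delta_r>0$ such that the following holds for all sufficiently large $k$ and all $0<\ell\le\frac12\binom kr$.
\begin{enumerate}
\item If $\ell\ne\binom{k-s}{r-s}$ for all $1\le s\le r$, then
\[
\ind_r(k,\ell)\le \frac1e-\delta_r.
\]
Likewise, $\ind(H)\le 1/e-\delta_r$ for every $r$-graph $H$ with $k$ vertices and $\ell$ edges that is not a star.
\item If $\ell=\binom{k-s}{r-s}$, then
\[
\ind_r(k,\ell)\le\frac k{k-s}\Big(1-\frac1k\Big)^k+\exp(-k^{\delta_r})=\frac1e\Big(1+\frac{s-1/2}{k}\Big)+O_r(k^{-2}).
\]
\end{enumerate}
In particular, the maximum of $\ind_r(k,\ell)$ over $0<\ell<\binom kr$ is $1/e+\Theta_r(1/k)$.
\end{theorem}

An error term of order $1/k$ was known for bounded $\ell$, by the bound $\ind_r(k,\ell)\le\frac{k}{k-r\ell}\cdot\frac1e$ of Fox and Sauermann~\cite{FS20}, valid for $\ell<k/r$.

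Next, one would like the best constant in part (1). For graphs, Grebennikov and Kwan obtained $0.33$ by a computer-assisted argument. They obtained $2/e^2+o(1)\approx0.27$ for $\ell\ge60$, and conjectured that this bound holds down to $\ell=2$. We prove their conjecture. We also answer, for graphs and large $k$, the question from~\cite{JKMT25} of whether $\ind_r(k,\ell)$ is largest at $\ell=1$.

\begin{theorem}\label{thm:graphs}
Fix $\eps>0$, let $k$ be sufficiently large in terms of $\eps$, and let $2\le\ell\le\frac12\binom k2$. Then $\ind_2(k,\ell)<\ind_2(k,1)$. If moreover $\ell\ne k-1$, then
\[
\ind_2(k,\ell)\le\frac2{e^2}+\eps.
\]
\end{theorem}

This also completes the proof of Ueltzen's conjecture~\cite[Conjecture~1.6]{Uel} that $\ind(H)\le2/e^2+o(1)$ for all graphs $H\ne K_{1,k-1}$ with $2\le e(H)\le\frac12\binom k2$, since the case $e(H)=k-1$ is covered in~\cite{GK25}.

It is natural to guess that $2/e^2$ is the right constant for every $r$. In fact, no constant below $1/e$ works for all $r$.

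\begin{theorem}\label{thm:large-r}
For each fixed $\ell\ge2$ we have $\liminf_{k\to\infty}\ind_r(k,\ell)\ge1/e-O_\ell(r^{-1/3})$.
\end{theorem}

The following known constructions show in what sense Theorems~\ref{thm:main} and~\ref{thm:graphs} are sharp.
\begin{itemize}
\item Take all $r$-sets meeting a fixed set which contains a $1/k$ fraction of the vertices. This gives $\ind_r(k,\binom{k-1}{r-1})\ge(1-1/k)^{k-1}$, so for $s=1$ the bound in Theorem~\ref{thm:main}(2) is exact up to the term $\exp(-k^{\delta_r})$.
\item Let $F$ be a disjoint union of $\binom k2$ cliques of equal size (cf.~\cite{LMR23}), and take all $r$-sets containing an edge of $F$. Counting the $k$-sets that span one edge of $F$ gives
\begin{equation}\label{eq:cliques}
\ind_r\Big(k,\tbinom{k-2}{r-2}\Big)\ge\prod_{i=1}^{k-2}\Big(1-i\big/\tbinom k2\Big)=\frac1e\Big(1+\frac4{3k}\Big)+O(k^{-2}).
\end{equation}
\item A random graph of density $2/\binom k2$ shows that $\ind_2(k,2)\ge2/e^2-o(1)$.
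\end{itemize}

All of our upper bounds rest on a greedy procedure, which goes through a random vertex set and puts aside each vertex that would complete an edge. The number of vertices put aside is roughly a mixture of Poisson variables, and this is the source of the constant $1/e$. The idea comes from Martinsson, Mousset, Noever and Truji\'c~\cite{MMNT19}. Related arguments appear in~\cite{FS20,FKS21,Uel}, and antichains are used to bound edge-statistics in~\cite{GK25}.

We add three ingredients. For Theorem~\ref{thm:main}(1), we pass to the link of a random set of vertices, which reduces the problem to bounded $\ell$ in some uniformity $s\le r$. For Theorem~\ref{thm:graphs}, we observe that only copies of $K_{1,\ell}$ can make the greedy bound exceed $2/e^2$, and we charge this excess to configurations with one leaf fewer or one leaf more. For Theorem~\ref{thm:main}(2), we run the procedure on an auxiliary family of ``kernels''. Each polynomially small loss is then either $O(1/k)$, or a small multiple of a term for which there is room to spare.

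\subsection{Further directions}
We have not determined the coefficient of $1/k$ in the maximum of $\ind_r(k,\ell)$ for $r\ge3$. By \eqref{eq:cliques} and Theorem~\ref{thm:main}, it lies between $4/(3e)$ and $(r-1/2)/e$. For $r=2$ the maximum is now known exactly for large $k$, because Liu, Mubayi and Reiher~\cite[Theorem~1.13]{LMR23} computed $\ind_2(k,1)$. We also do not know the best value of $\delta_r$ for any $r\ge3$. Our proof gives a value far below the upper bound $O(r^{-1/3})$ from Theorem~\ref{thm:large-r}.

\subsection{Notation}
For a hypergraph $G$ and a finite vertex set $U$, we write $e_G(U)$ or $e(U)$ for the number of edges in the induced hypergraph $G[U]$. We abbreviate $I\cup\{v\}$ to $I+v$. For a subset of an interval, $|\cdot|$ denotes cardinality if the set is finite and Lebesgue measure otherwise. Subscripts on asymptotic notation list parameters on which the implied constants may depend. From Section~\ref{sec:slice} to Section~\ref{sec:completing}, $r$ is fixed and $k\to\infty$.

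\subsection{Organisation of the paper}
Section~\ref{sec:sampling} sets up a continuous model. In Sections~\ref{sec:poisson} and~\ref{sec:poisson-graphs} we prove Poisson-type inequalities for hypergraphs and for graphs. In Section~\ref{sec:slice} we decompose the family of $k$-subsets of a $2k$-set, and in Section~\ref{sec:stability} we deduce Theorem~\ref{thm:main}(1). Kernels are introduced in Section~\ref{sec:kernels}, and in Section~\ref{sec:completing} we finish the proofs of Theorems~\ref{thm:main} and~\ref{thm:graphs}. Theorem~\ref{thm:large-r} is proved in Section~\ref{sec:construction}.

\section{Sampling from an interval}\label{sec:sampling}

In this section we pass to a continuous model and record some basic facts about it. An \emph{$r$-graph on} a bounded interval $\Omega$ is a measurable family of $r$-element subsets of $\Omega$. A \emph{sample} of size $k$ is a set of $k$ independent uniformly random points of $\Omega$. For such a sample $U$ we have
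\[
\ind_r(k,\ell)=\sup_G\Pr[e_G(U)=\ell],
\]
where $G$ ranges over $r$-graphs on $[0,1]$, and similarly for $\ind(H)$. Indeed, blowing up the vertices of an $n$-vertex $r$-graph into intervals changes the probability by $O(k^2/n)$. Conversely, a sample of size $n$ induces an $n$-vertex $r$-graph with the right expected proportion of $k$-sets.

Let $dX$ be the measure on finite subsets of $\Omega$ which is $\frac1{j!}\,dx_1\cdots dx_j$ on sets of size $j$. Its total mass is $e^{|\Omega|}$, and $e^{-|\Omega|}dX$ is the law of the (unit intensity) Poisson process on $\Omega$. Directly from the definition,
\begin{equation}\label{eq:mecke}
\int\sum_{v\in X}\Phi(X\setminus\{v\},v)\,dX=\iint\Phi(X,v)\,dv\,dX.
\end{equation}
The LYM inequality takes the following form.

\begin{lemma}\label{lem:LYM}
Let $\mc A$ be a measurable antichain of finite subsets of a set of measure $\lambda$. Then the $j$-element members of $\mc A$ have measure $\alpha_j\lambda^j/j!$, where $\sum_j\alpha_j\le1$.
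\end{lemma}
\begin{proof}
Take a sequence of independent uniform points. Then $\alpha_j$ is the probability that the first $j$ of them form a member of $\mc A$, and these events are disjoint.
\end{proof}

Write $\pi_j(\lambda)=e^{-\lambda}\lambda^j/j!$. The maximum of $\pi_j$ is $\pi_j(j)$, which decreases with $j$. Hence
\begin{equation}\label{eq:pi}
\pi_1(\lambda)\le1/e,\qquad \pi_j(\lambda)\le2/e^2\quad\text{and}\quad\pi_j(\lambda)\le0.36(1-e^{-\lambda})\quad\text{for }j\ge2.
\end{equation}
The last inequality follows from the second when $\lambda\ge3/2$. When $\lambda\le3/2$, it follows from $\pi_j\le\pi_2$ and $(1-e^{-\lambda})/\pi_2(\lambda)\ge2/\lambda+1+\lambda/3\ge17/6$.

For an $s$-graph $F$ on $\Omega$ and the Poisson process $X$ on $\Omega$, let $q_c(F)=\Pr[e_F(X)=c]$.

\begin{lemma}\label{lem:poissonise}
Let $F$ be an $s$-graph on $[0,1]$, let $U$ be a sample of size $k\ge2$, and let $F'$ be $F$ rescaled to the interval $[0,k-k^{2/3}]$. Then $\Pr[e_F(U)=c]\le q_c(F')+O_{s,c}(k^{-1/3})$ for every $c$.
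\end{lemma}
\begin{proof}
Let $U$ and $X$ consist of the first $k$ and the first $N$ terms of a sequence of independent uniform points, where $N$ is an independent Poisson variable with mean $k-k^{2/3}$. Then $\Pr[e_F(X)=c]=q_c(F')$. By Chebyshev's inequality, $k-2k^{2/3}\le N\le k$ except with probability $k^{-1/3}$. Given this and $e_F(U)=c$, the at most $sc$ non-isolated points of $U$ all lie in $X$, except with probability $2sck^{-1/3}$.
\end{proof}

\section{A Poisson-type inequality for hypergraphs}\label{sec:poisson}

In this section we show that if $c\ge2$, then $q_c(F)$ can be close to $1/e$ only when $q_1(F)$ is close to zero.

Let $F$ be an $s$-graph on $\Omega$. For a finite independent set $I$, let $D(I)$ be the set of points $v$ that form an edge with some $s-1$ points of $I$ lying to the left of $v$. Let $\lambda(I)=|D(I)|$.

Given a finite set $X$, scan it from left to right, keeping each point unless it forms an edge with points already kept. Let $I$ be the set of kept points and let $J=X\setminus I$. Then $I$ is independent and $J\subseteq D(I)$. Conversely, any such pair $(I,J)$ arises from exactly one set, namely $X=I\cup J$. So
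\begin{equation}\label{eq:greedy}
\int\Phi(X)\,dX=\int_{I\text{ independent}}\int_{J\subseteq D(I)}\Phi(I\cup J)\,dJ\,dI.
\end{equation}
In particular, if $X$ is the Poisson process, then given $I$ the set $J$ is a Poisson process on $D(I)$. Note that $e(I\cup J)$ is strictly increasing in $J$, since each $v\in D(I)$ lies in an edge inside $I+v$.

\begin{proposition}\label{prop:poisson}
Every $s$-graph $F$ satisfies $q_1(F)\le1/e$, and
\[
q_c(F)+(1-2/e)\,q_1(F)\le1/e\qquad\text{for all }c\ge2.
\]
\end{proposition}
\begin{proof}
Condition on $I$, and write $\lambda=\lambda(I)$. We may assume $\lambda>0$, as otherwise $e(X)=0$ almost surely. Let $\beta$ be the proportion of $v\in D(I)$ with $e(I+v)=1$. Then $\Pr[e(X)=1\mid I]=\beta\pi_1(\lambda)\le\beta/e$.

The sets $J\subseteq D(I)$ with $e(I\cup J)=c$ form an antichain not containing $\emptyset$. In the notation of Lemma~\ref{lem:LYM} we have $\alpha_1\le1-\beta$, so by \eqref{eq:pi},
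\[
\Pr[e(X)=c\mid I]=\sum_{j\ge1}\alpha_j\pi_j(\lambda)\le\frac{\alpha_1}e+(1-\alpha_1)\frac2{e^2}\le\frac1e-\Big(1-\frac2e\Big)\frac\beta e.
\]
Now average over $I$.
\end{proof}

\section{A sharp Poisson-type inequality for graphs}\label{sec:poisson-graphs}

In this section we prove the inequality behind Theorem~\ref{thm:graphs}.

\begin{proposition}\label{prop:graphs}
For every graph $F$ on an interval and every $c\ge2$, we have $q_c(F)\le2/e^2$.
\end{proposition}

We use the functions
\[
g(x)=\frac{2e^{x-2}}x,\qquad
h(x)=\begin{cases}2/e&\text{if }x\le1,\\ g(x)&\text{if }1\le x\le2,\\ 1&\text{if }x\ge2.\end{cases}
\]
By \eqref{eq:pi}, $x^j/(j+1)!\le g(x)$ for all $j\ge1$, and in particular $g(x)\ge x/2$. Since $g'(x)=(1-1/x)g(x)$, the function $h$ is nondecreasing with slope at most $1/2$, and $1/2\le h\le g$.

\begin{lemma}\label{lem:calculus}
For all $x>0$ we have $g(x)-x/2\ge\int_x^\infty(1-h(y))\,dy$.
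\end{lemma}
\begin{proof}
For $x\ge2$ the integral vanishes. For $x\le2$, let $\phi(x)=h(x)-x/2-\int_x^2(1-h(y))\,dy$, so that $\phi(2)=0$ and $\phi'=h'-h+1/2$. On $(0,1)$ we have $h'-h=-2/e$, and on $(1,2)$ we have $h'-h=-g(x)/x\le-1/2$. So $\phi'\le0$, and therefore $\phi\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:graphs}]
We keep the notation of Section~\ref{sec:poisson}, and write $N(v)$ for the neighbourhood of $v$. Consider pairs $(I,v)$ with $I$ independent and $v\in D(I)$. The \emph{level} of such a pair is $|N(v)\cap I|=e(I+v)$. Define
\[
t(I,v)=\int_{J\subseteq D(I)}\frac{\mathbf 1[e((I+v)\cup J)=c]}{|J|+1}\,dJ.
\]
By \eqref{eq:greedy} and \eqref{eq:mecke}, we have $e^{|\Omega|}q_c(F)=\iint t(I,v)\,dv\,dI$. Taking $\Phi=1$ in \eqref{eq:greedy} gives
\[
e^{|\Omega|}\cdot\frac2{e^2}=\int2e^{\lambda(I)-2}\,dI\ge\iint g(\lambda(I))\,dv\,dI.
\]
So it suffices to prove that
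\begin{equation}\label{eq:goal}
\iint\big(t(I,v)-g(\lambda(I))\big)\,dv\,dI\le0.
\end{equation}

Each point of $J$ adds at least one edge. Therefore $t=0$ at levels above $c$, $t=1$ at level $c$, and $t\le\lambda(I)/2$ at level $c-1$. At lower levels, Lemma~\ref{lem:LYM} gives $t\le\max_{j\ge1}\lambda(I)^j/(j+1)!\le g(\lambda(I))$. Thus the integrand in \eqref{eq:goal} can be positive only at level $c$, and we may discard all levels except $c-1$, $c$ and $c+1$.

For a pair $(I,v)$ of level $c-1$, let $M$ be the set of $u\in N(v)$ that lie to the right of all of $N(v)\cap I$ and have no neighbour in $I$. Every pair of level $c$ can be written uniquely as $(I+u,v)$ with $(I,v)$ of level $c-1$ and $u\in M$. Indeed, we delete the rightmost neighbour of $v$. As $c\ge2$, the leftmost neighbour survives, so $v$ is still in $D(I)$. In the same way, every pair of level $c+1$ is uniquely $(I+u+u',v)$ for nonadjacent $u<u'$ in $M$. By \eqref{eq:mecke}, inequality \eqref{eq:goal} now follows from the next claim.

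\begin{claim*}
For each pair $(I,v)$ of level $c-1$ with $x=\lambda(I)>0$, we have
\[
\frac x2+|M|\le g(x)+\int_M\Big(g(\lambda(I+u))+\int_{u'\in M\setminus N(u),\;u'>u}g(\lambda(I+u+u'))\,du'\Big)\,du.
\]
\end{claim*}

To prove the claim, let $\tau(u)$ be the measure of the set of points of $M$ to the right of $u$, and let $y(u)$ be the measure of those among them that are adjacent to $u$. The latter points lie in $D(I+u)\setminus D(I)$, so $\lambda(I+u)\ge x+y(u)$. By the properties of $h$, the expression in large parentheses is at least
\[
h(x+y(u))+\tfrac12(\tau(u)-y(u))\ge h(x+\tau(u)).
\]
As $u$ ranges over $M$, the value $\tau(u)$ is uniformly distributed on $[0,|M|]$. So the right side of the claimed inequality is at least
\[
g(x)+\int_x^{x+|M|}h(y)\,dy\ge g(x)+|M|-\int_x^\infty(1-h(y))\,dy.
\]
Lemma~\ref{lem:calculus} finishes the proof.
\end{proof}

\section{Decomposing the slice}\label{sec:slice}

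In this section $G$ is an $r$-graph on a set $V$ of $2k$ vertices. We partition the $k$-subsets of $V$ into simple pieces, on each of which the number of edges is constant or anticoncentrated. Pairing up vertices to create independent signs goes back to~\cite{KST19}, and our decomposition plays the role of the vertex cover lemma of~\cite{JKMT25}.

\begin{definition}
For $X\subseteq Q\subseteq V$, the \emph{subslice} $\Sigma(Q,X)$ is the family of $k$-sets $U\subseteq V$ with $U\cap Q=X$. Its \emph{depth} is $|Q|$, and the vertices of $V\setminus Q$ are \emph{free}.
\end{definition}

We use the following Littlewood--Offord-type theorem of Razborov and Viola~\cite{RV13}. (Optimal bounds are now known, see~\cite{Gre26}, but we do not need them.)

\begin{theorem}\label{thm:RV}
Let $P$ be a multilinear polynomial of degree $j\ge1$ having $m$ nonzero degree-$j$ terms with pairwise disjoint sets of variables. For independent uniform signs $\xi_i$, we have $\sup_\ell\Pr[P(\xi)=\ell]\to0$ as $m\to\infty$, at a rate depending only on $j$.
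\end{theorem}

\begin{lemma}\label{lem:decomposition}
For every $\eps>0$ there is $w=w(r,\eps)$ such that the following hold for all sufficiently large $k$.
\begin{enumerate}
\item The $k$-subsets of $V$ can be partitioned into subslices of depth at most $w$ such that, on each of them, $e(U)$ is either constant or takes each value with probability at most $\eps$.
\item If $e(U)$ is not constant on a subslice of depth at most $k/4$, then it takes each value there with probability at most $1-32^{-r}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a subslice $\Sigma$ of depth at most $k/4$. A \emph{$j$-switch} is a collection $\sigma$ of $j$ disjoint ordered pairs of free vertices. A set $U\in\Sigma$ \emph{splits} $\sigma$ if it contains exactly one vertex of each pair. In this case, let $\partial_\sigma(U)$ be the alternating sum of $e(\cdot)$ over the $2^j$ sets which agree with $U$ outside $\sigma$ and split $\sigma$. Here the sign is the parity of the number of second vertices chosen.

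Say that $\Sigma$ has \emph{order at most $j$} if these sums vanish for all $(j+1)$-switches. Every subslice has order at most $r$, since an edge meets at most $r$ pairs. Order at most $0$ means that $e(U)$ is constant. If the order is at most $j$ and $\sigma$ is a $j$-switch, then $\partial_\sigma(U)$ is unchanged when we exchange two free vertices outside $\sigma$, so it does not depend on $U$. We call $\sigma$ \emph{active} if this common value is nonzero.

Let $U$ be uniform on $\Sigma$, and reveal the membership in $U$ of at most $k/4$ free vertices, one at a time. Each has conditional probability between $1/4$ and $3/4$ of lying in $U$. So in a list of disjoint $j$-switches covering at most $k/4$ vertices, with $j\le r$, each is split with probability at least $16^{-r}$, whatever happened to the earlier ones.

For (2), let $j\ge1$ be minimal such that $\Sigma$ has order at most $j$. Then there is an active $j$-switch. Given that it is split, and given the rest of $U$, the $2^j$ equally likely outcomes do not all have the same number of edges. So any given value is avoided with probability at least $16^{-r}2^{-r}$.

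For (1), take $m$ large in terms of $r$ and $\eps$. Suppose that $\Sigma$ has order at most $j\ge1$ and has $m$ disjoint active $j$-switches. With probability at least $1-\eps/2$, at least $16^{-r}m/2$ of them are split. Condition on which are split, and on $U$ outside these. What remains is an independent uniform sign for each pair of each split switch. In these signs $e(U)$ is a polynomial of degree at most $j$, and each split switch $\sigma$ gives a degree-$j$ term with coefficient $\pm2^{-j}\partial_\sigma\ne0$. By Theorem~\ref{thm:RV}, each value has probability at most $\eps$ on $\Sigma$.

If there are no $m$ disjoint active $j$-switches, add to $Q$ the vertices of a maximal family of disjoint active $j$-switches. This partitions $\Sigma$ into subslices of order at most $j-1$, and increases the depth by at most $2rm$. Starting from $\Sigma(\emptyset,\emptyset)$ and repeating at most $r$ times, we obtain (1) with $w=2r^2m$.
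\end{proof}

Next we describe the constant pieces. We use Gottlieb's theorem~\cite{Got66}: if $j\le k'\le n-j$, and a real function on the $j$-subsets of an $n$-set sums to zero over the $j$-subsets of every $k'$-set, then it is identically zero.

\begin{lemma}\label{lem:constant}
Let $k$ be sufficiently large in terms of $r$ and $w$, and suppose that $e(U)$ is constant on a subslice $\Sigma(Q,X)$ of depth at most $w$. Then there are integers $0\le c_0,\dots,c_r\le2^w$ such that, for every set $B$ of $j\le r$ free vertices, exactly $c_j$ sets $A\subseteq X$ satisfy $A\cup B\in G$. The constant value of $e(U)$ is $\sum_jc_j\binom{k-|X|}j$.
\end{lemma}
\begin{proof}
For a set $B$ of free vertices, let $f(B)\le2^w$ be the number of $A\subseteq X$ with $A\cup B\in G$. Let $k'=k-|X|$. For every set $Z$ of $k'$ free vertices we have $e(X\cup Z)=\sum_{B\subseteq Z}f(B)$. Suppose that $j$ is the largest size for which $f$ is not constant on $j$-sets, and for $|B|=j$ define
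\[
\tilde f(B)=\sum_{B'\subseteq B}\binom{k'-|B'|}{j-|B'|}^{-1}f(B')=f(B)+O_{r,w}(1/k).
\]
The sum of $\tilde f$ over the $j$-subsets of $Z$ equals $\sum_{B'\subseteq Z,\,|B'|\le j}f(B')$, which does not depend on $Z$. By Gottlieb's theorem, $\tilde f$ is constant. Since $f$ takes integer values, it is also constant on $j$-sets, a contradiction.
\end{proof}

\section{A bound for subsets that are not stars}\label{sec:stability}

In this section we prove the following statement, which contains both assertions of Theorem~\ref{thm:main}(1).

\begin{theorem}\label{thm:nonstar}
There is $\delta_r>0$ such that the following holds for large $k$ and $0<\ell\le\frac12\binom kr$. Let $G$ be an $r$-graph on $[0,1]$, let $U$ be a sample of size $k$, and let $\mc E$ be the event that $G[U]$ has exactly $\ell$ edges and is not a star. Then $\Pr[\mc E]\le1/e-\delta_r$.
\end{theorem}
\begin{proof}
We may assume that $\Pr[\mc E]\ge1/4$. Generate $U$ as a uniformly random $k$-subset of a sample $V$ of size $2k$. Call a subslice of $V$ \emph{good} if $e(U)=\ell$ throughout it. By Lemma~\ref{lem:decomposition}(1) with $\eps=1/8$, there is $w_0=w_0(r)$ such that, with probability at least $1/8$, the set $V$ has a good subslice of depth at most $w_0$.

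Apply Lemma~\ref{lem:constant} to one such subslice. Let $d$ be the largest index with $c_d\ne0$, and let $c=c_d\le2^{w_0}$. Then $\ell=(c+o(1))\binom kd$, and in particular $d<r$. For any fixed $w$, this asymptotic relation forces every good subslice $\Sigma(Q,X)$ of depth at most $w$, in any outcome of $V$, to give the same pair $(d,c)$ once $k$ is large. So such a subslice has the following property.
\begin{itemize}
\item[$(*)$] Every edge inside $X\cup(V\setminus Q)$ has at most $d$ free vertices. For each set $B$ of $d$ free vertices, exactly $c$ sets $A\subseteq X$ satisfy $A\cup B\in G$.
\end{itemize}

Let $s=r-d$. Let $B$ be a uniformly random $d$-subset of $V\setminus U$, and let $Y$ be the number of $s$-sets $A\subseteq U$ with $A\cup B\in G$. Note that $U$ and $B$ are independent samples. Given $B$, the variable $Y$ counts the edges inside $U$ of a fixed $s$-graph, the link of $B$. By Lemma~\ref{lem:poissonise} and Proposition~\ref{prop:poisson},
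\begin{equation}\label{eq:Y}
\Pr[Y=1]\le\frac1e+o(1),\qquad\Pr[Y=c]+\Big(1-\frac2e\Big)\Pr[Y=1]\le\frac1e+o(1)\quad\text{if }c\ge2.
\end{equation}

Fix any $\eps>0$, and take the partition from Lemma~\ref{lem:decomposition}(1). If $U$ lies in a good subslice $\Sigma(Q,X)$ of this partition and $B$ avoids $Q$, then $Y=c$ by $(*)$. Hence $\Pr[e(U)=\ell,\ Y\ne c]\le\eps+dw/k$. As $\eps$ was arbitrary,
\begin{equation}\label{eq:link}
\Pr[\mc E]\le\Pr[\mc E\text{ and }Y=c]+o(1).
\end{equation}

\begin{claim*}
With probability at least $\delta:=\frac1{16}4^{-w_0}32^{-r}$, we have $Y=1$ and $\mc E$ fails.
\end{claim*}

To see this, condition on an outcome of $V$ with a good subslice $\Sigma(Q,X)$ of depth at most $w_0$, and reveal $B$ before $U$. With probability at least $1/2$ it avoids $Q$, and then $(*)$ gives an $s$-set $A\subseteq X$ with $A\cup B\in G$. With probability at least $4^{-w_0}$ we then have $U\cap Q=A$. Given this, $U$ is uniform on $\Sigma'=\Sigma(Q\cup B,A)$.

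By $(*)$, for $U\in\Sigma'$ every edge inside $U\cup B$ has at least $s$ vertices in $Q$, so it contains $A$. In particular $Y=1$. If $\ell=\binom{k-s}{r-s}$, then any $U\in\Sigma'$ with $\ell$ edges induces a star, so $\mc E$ fails. Otherwise $\Sigma'$ is not good, because by Lemma~\ref{lem:constant} a constant value of $e(U)$ on $\Sigma'$ can only be $0$ or $\binom{k-s}{r-s}$. So $e(U)\ne\ell$ with probability at least $32^{-r}$, by Lemma~\ref{lem:decomposition}(2). This proves the claim.

If $c=1$, then \eqref{eq:Y}, \eqref{eq:link} and the claim give $\Pr[\mc E]\le\Pr[Y=1]-\delta+o(1)\le1/e-\delta+o(1)$. If $c\ge2$, they give $\Pr[\mc E]\le\Pr[Y=c]+o(1)\le1/e-(1-2/e)\delta+o(1)$.
\end{proof}

\section{Kernels}\label{sec:kernels}

We now prepare for the proof of Theorem~\ref{thm:main}(2). Let $G$ be an $r$-graph on $[0,1]$, and let $\ell\ge1$. In this section we define a family of small sets, called kernels, whose presence in a sample accounts for nearly all of its edges. Set
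\[
\theta=k^{-1/10},\qquad L=\theta^{-1/(r+2)},\qquad T=L^{1/(2r+1)},\qquad b=\lfloor k/T\rfloor,\qquad m=\lceil r/\theta\rceil.
\]

\begin{definition}
For sets $A,Z$ with $|A|\le r$, let $\deg(A;Z)$ be the number of edges $E$ with $A\subseteq E\subseteq A\cup Z$. The \emph{weight} $\omega(A)$ is the largest median of $\deg(A;Z)$, where $Z$ is a sample of size $b$. We call $A$ a \emph{kernel} if $\omega(A)\ge\theta\ell$.

A set $W$ with $k\le|W|\le2k$ is \emph{typical} if the following holds for every $A\subseteq W$ with $|A|\le r$. At least a third of the $b$-subsets $Z\subseteq W\setminus A$ satisfy $\deg(A;Z)\ge\omega(A)$, and at least a third satisfy $\deg(A;Z)\le\omega(A)$.
\end{definition}

Hoeffding's inequality for U-statistics~\cite[Section~5]{Hoe63} says that the average of a $[0,1]$-valued function over the $b$-subsets of a sample of size $n$ falls below its mean by $t$ with probability at most $\exp(-2\lfloor n/b\rfloor t^2)$. With a union bound over $A$, this shows that a sample of any size between $k$ and $2k$ is atypical with probability at most some $\eta=\exp(-\Omega(T))$.

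The next lemma uses the maximal-link argument familiar from work on sunflowers (see~\cite{ALWZ21}).

\begin{lemma}\label{lem:spread}
Let $W$ be typical and let $H$ be a nonempty set of edges of $G[W]$. Then some set $A$, possibly empty, lies in at least $|H|L^{-r}$ edges of $H$ and satisfies $\omega(A)\ge|H|L^{-r-1}$.
\end{lemma}
\begin{proof}
Choose $A$ maximal such that the number $z$ of edges of $H$ containing $A$ is at least $|H|L^{-|A|}$. It suffices to show that $\omega(A)\ge z/L$. If $|A|=r$, then $\omega(A)=z=1$. Otherwise, by maximality, each point outside $A$ lies in at most $z/L$ of these $z$ edges.

Let $Z$ be a random $b$-subset of $W\setminus A$, and let $Y$ count those of the $z$ edges that lie in $A\cup Z$. Then $\E Y\ge z(3T)^{-r}$. Edges that are disjoint outside $A$ are negatively correlated, so $\operatorname{Var}Y\le rz^2/L=o((\E Y)^2)$. Hence $Y\ge\E Y/2\ge z/L$ with probability more than $2/3$. By typicality, some $Z$ satisfies $z/L\le Y\le\deg(A;Z)\le\omega(A)$.
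\end{proof}

The definition and Lemma~\ref{lem:spread} give two facts about a typical set $W$.
\begin{itemize}
\item[(K1)] Each $A\subseteq W$ with $|A|\le r$ lies in at least $\omega(A)$ edges of $G[W]$.
\item[(K2)] A subset of $W$ containing no kernel spans fewer than $\ell/L$ edges.
\end{itemize}

We also need to know that a few extra points rarely create many edges. Let $x_1,x_2,\dots$ be independent uniform points, and let $U=\{x_1,\dots,x_k\}$ and $U^+=\{x_1,\dots,x_{k+m}\}$. Call $U$ \emph{stable} if $\Pr[e(U^+)-e(U)\ge\theta\ell\mid U]\le0.01$.

\begin{lemma}\label{lem:stable}
The probability that $e(U)=\ell$ and $U$ is not stable is at most $4\eta$.
\end{lemma}
\begin{proof}
Let $V=\{x_1,\dots,x_{2k}\}$, and form $\lfloor k/m\rfloor$ disjoint blocks of $m$ points in $V\setminus U$. Suppose that $e(U)=\ell$ and $U$ is not stable. With conditional probability at least $1/2$, there are at least $k^{4/5}$ blocks each of which creates at least $z=\lceil\theta\ell\rceil$ new edges when added to $U$. It suffices to show that in this case $U$ and $V$ are not both typical.

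Let $H$ consist of $z$ new edges from each such block. Then $|H|\ge k^{4/5}z$, and each point of $V\setminus U$ lies in at most $z$ edges of $H$. If $V$ is typical, Lemma~\ref{lem:spread} gives a set $A$ which lies in more than $z$ edges of $H$, so $A\subseteq U$, and which has $\omega(A)\ge k^{4/5}L^{-r-1}\theta\ell>\ell$. Since $e(U)=\ell$, (K1) shows that $U$ is not typical.
\end{proof}

\section{Completing the proofs of the upper bounds}\label{sec:completing}

We now run the greedy procedure with kernels in place of edges, directly on a sample of size $k$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $\ell=\binom{k-s}{r-s}$ and $\kappa=(1-1/k)^k$, and use the notation of Section~\ref{sec:kernels}. We will show that $p=\Pr[e(U)=\ell]$ satisfies $(1-s/k)p\le\kappa+7\eta$. This suffices, after decreasing $\delta_r$ if necessary. Deleting the edges that meet a short interval changes $p$ arbitrarily little, so we may assume that $G$ has an interval of isolated points.

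\medskip\noindent\textbf{Case I: the empty set is a kernel.}
If $U$ is typical, then a third of its $b$-subsets span an edge. So $G[U]$ is not a star, since the edges of a star share a vertex. By Theorem~\ref{thm:nonstar}, $p\le1/e-\delta_r+\eta\le\kappa$.

\medskip\noindent\textbf{Case II: the empty set is not a kernel.}
Go through $x_1,x_2,\dots$ in order. \emph{Reject} a point if it forms a kernel together with some previously accepted points, and \emph{accept} it otherwise. Isolated points are always accepted, so the accepted points almost surely form an infinite sequence $y_1,y_2,\dots$. This sequence contains no kernel. Let $j$ be the number of rejected points in $U$.

Let $\mc S$ be the event that $e(U)=\ell$ and $U$ is typical and stable, so $p\le\Pr[\mc S]+5\eta$. On $\mc S$ we have $j\ge1$, by (K2). We treat $j=1$ and $j\ge2$ separately.

Let $\mc E_1$ be the event that $e(U)=\ell$, $j=1$ and $x_k$ is accepted. Suppose instead that $\mc S$ holds, $j=1$ and $x_k$ is rejected. By (K2), $x_k$ has degree more than $(1-1/L)\ell$ in $G[U]$. At most $s$ points can have such a degree. Otherwise at least $\ell/2$ edges would contain a common $(s+1)$-set, whereas such a set lies in at most $\frac{r-s}{k-s}\ell$ edges. By symmetry,
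\begin{equation}\label{eq:one}
\Pr[\mc S,\ j=1]\le\Pr[\mc E_1]+\frac sk\,p.
\end{equation}

Call a point \emph{heavy} if it belongs to a kernel contained in $U$. On $\mc S$, heavy points have degree at least $\theta\ell$ in $G[U]$ by (K1), so there are at most $m$ of them. Only heavy points of $U$ can be rejected, and which ones are rejected depends only on their relative order. Let $\mc E_2$ be the event that $\mc S$ holds, $j\ge2$, and
\begin{enumerate}
\item[(i)] no two heavy points are consecutive in $x_1,\dots,x_k$, and none is among the last $m$;
\item[(ii)] $e(U^+)<(1+\theta)\ell$, and $x_{k+1},\dots,x_{k+m}$ are all accepted.
\end{enumerate}
Given the set $U$ and the relative order of its heavy points, (i) fails with probability $O(m^2/k)=o(1)$. Given $x_1,\dots,x_k$, the first part of (ii) fails with probability at most $0.01$, by stability. If the first part holds and $U^+$ is typical, then the second part holds by (K1). So $\Pr[\mc E_2]\ge0.985\,\Pr[\mc S,\ j\ge2]-\eta$. Combining this with \eqref{eq:one} gives
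\[
(1-s/k)\,p\le\Pr[\mc E_1]+1.02\,\Pr[\mc E_2]+7\eta.
\]

It remains to show that $\Pr[\mc E_1]+1.02\,\Pr[\mc E_2]\le\kappa$, and we do this conditionally on $y=(y_1,y_2,\dots)$. For $t\ge0$, let $D_t$ be the set of points that would be rejected after $y_1,\dots,y_t$ have been accepted, and let $\lambda_t=|D_t|<1$. Let the \emph{$t$-th run} be the list of points rejected between $y_t$ and $y_{t+1}$. Given $y$, the runs are independent, and the $t$-th run has density $1-\lambda_t$ on $\bigcup_{i\ge0}D_t^i$. Define
\[
\Gamma=\{(t,z):0\le t<k-m,\ z\in D_t\},\qquad\Lambda=\sum_{t<k-m}\lambda_t,\qquad\Lambda'=\sum_{t=k-m}^{k-2}\lambda_t,
\]
so that $\Gamma$ has measure $\Lambda$. For $J\subseteq\Gamma$ with $|J|\le m$, let $Z_J$ be its set of second coordinates (we ignore the null event that two of them coincide), and let $U_J=\{y_1,\dots,y_{k-|J|}\}\cup Z_J$. Let $\mc A$ be the family of nonempty such $J$ for which $e(U_J)=\ell$ and, if $|J|\ge2$,
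\[
e(U_J\cup\{y_1,\dots,y_k\})<(1+\theta)\ell\quad\text{and each point of }Z_J\text{ has degree at least }\theta\ell\text{ in }G[U_J].
\]
Then $\mc A$ is an antichain. Indeed, suppose that $\emptyset\ne J'\subsetneq J\in\mc A$. The set $U_{J'}$ lies in $U_J\cup\{y_1,\dots,y_k\}$ and omits a point of $Z_J$, so $e(U_{J'})<\ell$. Let $\alpha_1,\alpha_2,\dots$ be the numbers given by Lemma~\ref{lem:LYM} for $\mc A$.

On $\mc E_1$, the runs $0,\dots,k-2$ contain a single point in total. If it lies in one of the first $k-m$ runs, it gives a singleton in $\mc A$. On $\mc E_2$, each of the first $k-m$ runs contains at most one point, and together they give a member of $\mc A$ of size at least $2$. Therefore, writing $\Pi=\prod_{t=0}^{k-2}(1-\lambda_t)$ and using \eqref{eq:pi},
\begin{align*}
\Pr[\mc E_1\mid y]&\le(\alpha_1\Lambda+\Lambda')\,\Pi=\alpha_1(\Lambda+\Lambda')\,\Pi+(1-\alpha_1)\Lambda'\,\Pi,\\
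\Pr[\mc E_2\mid y]&\le e^{-\Lambda}\sum_{i\ge2}\alpha_i\frac{\Lambda^i}{i!}\le0.36(1-\alpha_1)(1-e^{-\Lambda}).
\end{align*}
The product $(\Lambda+\Lambda')\Pi$ has $k$ factors with sum $k-1$, so it is at most $\kappa$ by the AM--GM inequality. The same bound with $\lambda_0,\dots,\lambda_{k-m-1}$ replaced by zero gives $\Lambda'\Pi\le\kappa e^{-\Lambda}$. Finally, $1.02\cdot0.36<1/e$, so $1.02\cdot0.36\le\kappa$ for large $k$. Hence
\[
\Pr[\mc E_1\mid y]+1.02\,\Pr[\mc E_2\mid y]\le\alpha_1\kappa+(1-\alpha_1)\big(\kappa e^{-\Lambda}+\kappa(1-e^{-\Lambda})\big)=\kappa.\qedhere
\]
\end{proof}

The last sentence of Theorem~\ref{thm:main} follows from parts (1) and (2) together with \eqref{eq:cliques}.

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
By Theorem~\ref{thm:main}, $\ind_2(k,\ell)\le\frac1e(1+\frac1{2k})+O(k^{-2})$ for all $2\le\ell\le\frac12\binom k2$. By \eqref{eq:cliques}, this is less than $\ind_2(k,1)$ for large $k$.

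Grebennikov and Kwan~\cite[Theorem~1.5]{GK25} proved that $\ind_2(k,\ell)\le2/e^2+\eps$ for large $k$ when $60\le\ell\le\frac12\binom k2$ and $\ell\ne k-1$. For $2\le\ell<60$, the same bound follows from Lemma~\ref{lem:poissonise} and Proposition~\ref{prop:graphs}.
\end{proof}

\section{A construction in high uniformity}\label{sec:construction}

In this section we prove Theorem~\ref{thm:large-r}. We build an $r$-graph in which a Poisson process rarely spans an edge, but usually spans exactly $\ell$ edges when it spans any. Then we take many disjoint copies.

\begin{proof}[Proof of Theorem~\ref{thm:large-r}]
We may assume that $r$ is large in terms of $\ell$. Let $\lambda=r^{1/3}$ and $N=\lceil r^{1/3}\binom{r-1+\ell}\ell\rceil$. Divide $[0,\lambda]$ into $N$ equal intervals labelled by the elements of $\mathbb Z/N\mathbb Z$. Call an $(r-1)$-set \emph{special} if the labels of its points sum to zero, and let $F$ consist of the $r$-sets containing a special set.

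Let $X$ be the Poisson process on $[0,\lambda]$, and let $Y$ be its number of special subsets. Given $|X|=r-1+j$, the variable $Y$ is a sum of pairwise independent indicators, with mean $\mu_j=\binom{r-1+j}j/N$. Note that $\mu_\ell=\Theta(r^{-1/3})$, and that $w_j=\pi_{r-1+j}(\lambda)\mu_j$ is proportional to $\lambda^j/j!$ as $j$ varies.

Given $|X|=r-1+\ell$, the probability that $Y=1$ is at least $\E Y-\E[Y(Y-1)]\ge\mu_\ell-\mu_\ell^2$, and in this case $e_F(X)=\ell$. So $q_\ell(F)\ge(1-\mu_\ell)w_\ell$. On the other hand, $p=\Pr[e_F(X)>0]$ satisfies
\[
p\le\sum_{j=1}^\ell w_j+\sum_{j>\ell}\pi_{r-1+j}(\lambda)\le w_\ell\Big(1+O_\ell\Big(\frac1\lambda\Big)+O\Big(\frac\lambda{r\mu_\ell}\Big)\Big)=\big(1+O_\ell(r^{-1/3})\big)w_\ell.
\]
Thus $q_\ell(F)\ge(1-O_\ell(r^{-1/3}))p$. Also $p=O_\ell(r^{-1/3})$, since $w_\ell\le\mu_\ell$.

Let $M=\lfloor1/p\rfloor$, which does not depend on $k$. Let $G$ be the $r$-graph on $[0,k]$ consisting of $M$ copies of $F$ on consecutive subintervals of $[0,M\lambda]$. As $k\to\infty$, the restriction of a sample of size $k$ to $[0,M\lambda]$ converges in total variation to the Poisson process. Hence
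\[
\liminf_{k\to\infty}\ind_r(k,\ell)\ge Mq_\ell(F)(1-p)^{M-1}\ge\big(1-O_\ell(r^{-1/3})\big)\Big(1-\frac1M\Big)^{M-1}\ge\frac1e-O_\ell(r^{-1/3}).\qedhere
\]
\end{proof}

\end{document}
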